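# A short proof of the explicit solution to the constant radial acceleration problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izzo and Biscani expressed the motion under an inverse-square attraction and a constant radial acceleration through Weierstrass functions of a pseudo-time. Their derivation uses an inversion formula, two tabulated elliptic integrals and an addition theorem. A proof is given here that needs none of these. Its main step is that the eccentricity vector divided by the position, both read as complex numbers, is a $\wp$ function up to a scale and a shift. The argument covers bounded and unbounded motion, including the cases of repeated roots.

## Nomenclature

| Symbol | Meaning |
|---|---|
| $A,\ B$ | $f'(r_m)/4$ and $f''(r_m)/24$ |
| $f,\ g$ | Cubics of the radial motion and of the Weierstrass equation |
| $g_2,\ g_3$ | Weierstrass invariants |
| $h,\ \mathcal E$ | Angular momentum and energy per unit mass |
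| $Q$ | $(1+ihw)/(2r)$ |
| $r,\ \theta,\ v$ | Radius, polar angle and speed |
| $r_m,\ v_m$ | Radius and speed at an apse |
| $t,\ \tau$ | Time and pseudo-time |
| $w$ | $\dot r+ih/r$, the velocity in the radial and transverse axes |
| $\alpha$ | Radial acceleration, positive outwards |
| $\xi,\ \omega$ | Shifts in the argument of $\wp$ |
| $\wp,\ \zeta,\ \sigma$ | Weierstrass functions |

## I. Introduction

A spacecraft that thrusts at a constant level along the local vertical keeps its angular momentum and has an energy integral, so its motion reduces to quadratures. The problem goes back to Tsien [1]. Solutions by elliptic integrals are known for a circular initial orbit [2, 3] and for bounded motion [4]. Approximations by circular functions were developed in [5, 6], and a review is given in [6].

The general explicit solution is due to Izzo and Biscani [7], who restated it as a computational procedure in [8]. They obtain the radius from the inversion formula of Biermann and Weierstrass. The angle comes from a tabulated integral of the third kind, whose coefficient must be shown to equal $\pm i$ before a complex logarithm can be removed. The time requires a second tabulated integral and an addition formula for $\zeta$.

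In this paper their formulas, Eqs. (15) and (18) below, are proved by one operation applied three times: a function of the state is shown to satisfy the differential equation of $\wp$. For the radius and the time, the functions are the classical ones that bring a cubic to normal form [9, §20.6]. The one for the time also occurs, rescaled, in the implicit solution of [7].

The main saving is in the angle. Those two substitutions leave it as an integral of the third kind, whose usual evaluation rests on an addition theorem. Here that integral never appears, because the equation of motion already displays $d^2\theta/d\tau^2$ as the imaginary part of a $\wp$ function.

As an algebraic expression, this third function is also classical. It is Weierstrass's expression for $\wp$ in terms of a point of the curve $y^2=f(r)$ ([9, §20.6]; see also [10]), with the base point placed at the attracting centre. That result is not used. What appears to be new is that the expression is a term in the equation for the velocity, which both gives its differential equation in three lines and yields the angle.

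## II. Problem formulation

Choose units in which the gravitational parameter is 1, and orient the orbital plane so that $h\ge0$. The equations of motion and the energy integral are

$$
\ddot r=\frac{h^2}{r^3}-\frac1{r^2}+\alpha,\qquad \dot\theta=\frac h{r^2},\qquad \mathcal E=\frac{v^2}2-\frac1r-\alpha r, \tag{1}
$$

where $v^2=\dot r^2+h^2/r^2$. Introduce Sundman's pseudo-time by $dt=r\,d\tau$. A prime on a state variable denotes $d/d\tau$.

A motion is considered on its whole interval of existence, where $r>0$ and the state is analytic in $\tau$. If $r$ is constant, then $\theta=h\tau/r$ and $t=r\tau$ up to constants, so this case is set aside. The energy integral and its derivative then give

$$
r'^2=f(r):=2\alpha r^3+2\mathcal E r^2+2r-h^2,\qquad r''=\tfrac12f'(r). \tag{2}
$$

### A. The polynomial $g$

Define a second cubic by

$$
g\!\left(X+\frac{\mathcal E}6\right)=4X^3+2\mathcal EX^2+\alpha X-\frac{\alpha^2h^2}4. \tag{3}
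$$

Expanding gives $g(s)=4s^3-g_2s-g_3$, with the invariants of [7]:

$$
g_2=\frac{\mathcal E^2}3-\alpha,\qquad g_3=\frac{\alpha^2h^2}4+\frac{\alpha\mathcal E}6-\frac{\mathcal E^3}{27}. \tag{4}
$$

Setting $X=\alpha r/2$ in Eq. (3) relates the two cubics:

$$
g\!\left(\frac{\alpha r}2+\frac{\mathcal E}6\right)=\frac{\alpha^2}4f(r). \tag{5}
$$

### B. The Weierstrass equation

Only the basic properties of the functions with invariants $g_2,g_3$ are needed [9, Ch. XX]:

- $\sigma$ is odd and entire, $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$, and $\wp'^2=g(\wp)$.
- The poles of $\wp$ are the zeros of $\sigma$, and translation by any of them leaves $\wp$ unchanged.
- $\wp$ takes every value that is not a multiple root of $g$.

When $g$ has a multiple root $d$, these properties can be read from the degenerate form $\sigma(z)=e^{-dz^2/2}\sinh(\sqrt{3d}\,z)/\sqrt{3d}$, which means $\sigma(z)=z$ if $d=0$. They imply the following familiar rule.

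**(W)** *Let $y$ be non-constant and meromorphic near a real interval containing $0$, and let $y'^2=g(y)$. Then $y(\tau)=\wp(\tau+c)$ for some $c$. If $y$ has a pole at $0$, one may take $c=0$. Otherwise one may take any $c$ with $\wp(c)=y(0)$ and $\wp'(c)=y'(0)$.*

Indeed, $y$ and $\wp$ both satisfy $y''=g'(y)/2$, whose solutions are determined by their value and slope at one point. At a point where $y$ is finite and $y'\neq0$, the value of $y$ is not a root of $g$, so it equals some $\wp(z)$. Since $\wp'$ is odd, either $z$ or $-z$ also gives the right slope. Uniqueness and analytic continuation prove the first and last assertions. If $y$ has a pole at $0$, then $c$ is a pole of $\wp$ and can be dropped.

## III. The state as a function of the pseudo-time (explicit solution)

As in [7], count $t$, $\tau$ and $\theta$ from a pericentre, where $r=r_m$, $\dot r=0$ and $h=r_mv_m$. An apocentre serves equally well, and orbits with no apse are treated in Section V. Put

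$$
A=\frac{f'(r_m)}4,\qquad B=\frac{f''(r_m)}{24}=\frac{\alpha r_m}2+\frac{\mathcal E}6.
$$

Then $A\ne0$, since otherwise $r''=f'(r)/2$ would force $r\equiv r_m$. Eq. (1) is reversible, so the interval of existence is symmetric about $\tau=0$ and $r$ is even.

### A. The radius

Eq. (5) gives $g(B)=0$, and Eq. (3) gives $g'(B)=3\alpha^2r_m^2+2\alpha\mathcal Er_m+\alpha=2\alpha A$. The Taylor expansions of the two cubics are therefore

$$
f(r_m+\rho)=4A\rho+12B\rho^2+2\alpha\rho^3,\qquad g(B+Y)=4Y^3+12BY^2+2\alpha AY. \tag{6}
$$

For $\rho=r-r_m$ and $Y=A/\rho$ they give $Y'^2=A^2f(r)/\rho^4=g(B+Y)$. Since $Y$ has a pole at $\tau=0$, rule (W) yields

$$
B+\frac A{r-r_m}=\wp(\tau). \tag{7}
$$

### B. The polar angle

Introduce the complex quantities

$$
w=\dot r+\frac{ih}r=\frac{r'+ih}r,\qquad Q=\frac{1+ihw}{2r}. \tag{8}
$$

In the complex plane the position is $re^{i\theta}$ and the velocity is $we^{i\theta}$. The eccentricity vector is $-(1+ihw)e^{i\theta}$, so $-2Q$ is its ratio to the position.

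By Eq. (1), $\dot w=\alpha-1/r^2-ihw/r^2$, which in pseudo-time reads

$$
w'=\alpha r-2Q. \tag{9}
$$

Differentiating $2rQ=1+ihw$ gives $2rQ'+2r'Q=ih(\alpha r-2Q)$, that is,

$$
Q'=\frac{i\alpha h}2-wQ. \tag{10}
$$

Since $w=\bar w+2ih/r$, the energy integral can be written

$$
w^2=v^2+\frac{2ihw}r=2\mathcal E+2\alpha r+4Q. \tag{11}
$$

Square Eq. (10), then use Eq. (11) and $ihw=2rQ-1$. The terms in $r$ cancel:

$$
\begin{aligned}
Q'^2&=(2\mathcal E+2\alpha r+4Q)\,Q^2-\alpha Q\,(2rQ-1)-\frac{\alpha^2h^2}4\\
&=4Q^3+2\mathcal EQ^2+\alpha Q-\frac{\alpha^2h^2}4=g\!\left(Q+\frac{\mathcal E}6\right).
\end{aligned}
$$

The function $Q$ is not constant, because $\operatorname{Re}Q=(r-h^2)/(2r^2)$ and $r$ is not constant. Rule (W) therefore gives

$$
Q+\frac{\mathcal E}6=\wp(\xi+\tau). \tag{12}
$$

To identify $\xi$, differentiate $rw=r'+ih$ at the apse, which gives $r_mw'(0)=r''(0)=2A$. By Eq. (9), $Q(0)=\alpha r_m/2-A/r_m$. Using Eq. (10) with $w(0)=iv_m$, the conditions in (W) become

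$$
\wp(\xi)=B-\frac A{r_m},\qquad \wp'(\xi)=\frac{iv_mA}{r_m}. \tag{13}
$$

Now $\operatorname{Im}w=\theta'$, so the imaginary part of Eq. (9) is $\theta''=-2\operatorname{Im}Q$. Since $r$ is even, $Q(-\tau)=\overline{Q(\tau)}$. Hence

$$
-i\theta''=Q(\tau)-Q(-\tau)=\wp(\xi+\tau)-\wp(\xi-\tau).
$$

As $Q$ is finite, $\xi\pm\tau$ is never a pole of $\wp$ or a zero of $\sigma$ during the motion. Integrating from $\theta'(0)=v_m$ gives

$$
i(v_m-\theta')=2\zeta(\xi)-\zeta(\xi+\tau)-\zeta(\xi-\tau). \tag{14}
$$

The two sides of Eq. (14) are the logarithmic derivatives of the two sides of the second formula below, and both of those equal 1 at $\tau=0$. Together with Eq. (7), this proves the solution of [7].

*For every real $\alpha$ and every non-circular motion counted from an apse, bounded or not, Eq. (13) has a solution $\xi$. For any such $\xi$, throughout the motion,*

$$
\boxed{\;r=r_m+\frac14\,\frac{f'(r_m)}{\wp(\tau)-\frac1{24}f''(r_m)},\qquad 
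e^{i(v_m\tau-\theta)}=\frac{\sigma(\xi-\tau)}{\sigma(\xi+\tau)}\,e^{2\tau\zeta(\xi)}.\;} \tag{15}
$$

No assumption on the discriminant of $f$ or $g$ has been made.

## IV. The radial Kepler equation

Let $\alpha\neq0$. By Eqs. (2) and (5), the non-constant function $y=\alpha r/2+\mathcal E/6$ satisfies $y'^2=g(y)$, with $y(0)=B$ and $y'(0)=0$. Rule (W) gives

$$
\frac{\alpha r}2+\frac{\mathcal E}6=\wp(\tau+\omega),\qquad \wp(\omega)=B. \tag{16}
$$

Any solution of $\wp(\omega)=B$ may be used, since then $\wp'(\omega)^2=g(B)=0$. In particular, $\omega$ may be the half-period $\omega_k$ of [7].

Both $r$ and $\wp$ are even, so Eq. (16) also holds with $-\omega$ in place of $\omega$. Adding the two versions and using $2B=\alpha r_m+\mathcal E/3$ gives

$$
\alpha\,(t'-r_m)=\wp(\tau-\omega)+\wp(\tau+\omega)-2B. \tag{17}
$$

Integrate from $\tau=0$. The constant of integration vanishes because $\zeta$ is odd.

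*For $\alpha\ne0$, the time along the motion (15) is*

$$
\boxed{\;t=r_m\tau-\frac1\alpha\Big[\,2B\tau+\zeta(\tau-\omega)+\zeta(\tau+\omega)\Big].\;} \tag{18}
$$

In [7] the factor in front of the bracket is written $Bf'(r_m)/(2g_3+16B^3)$. Since $g(B)=0$, its denominator equals $2Bg'(B)=\alpha Bf'(r_m)$. That factor is thus $1/\alpha$ whenever it is defined, and Eq. (18) also covers the case $B=0$.

For $\alpha=0$ the formula of [7] is undefined and the time is elementary. Integrating $r''=2\mathcal Er+1$ gives Kepler's equation $2\mathcal Et=r'-\tau$ if $\mathcal E\neq0$, and $t=r_m\tau+\tau^3/6$ if $\mathcal E=0$.

The proofs of Eqs. (7) and (18) used only Eq. (2) and $t'=r$. They therefore apply also, with $r_m=0$, to rectilinear motion continued through a collision.

## V. Use of the solution

The proof is complete, and this section records some consequences.

### A. Arbitrary initial conditions

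Eqs. (8)–(12) do not involve the apse. Count $t$, $\tau$ and $\theta$ from any point of the orbit, marked by the subscript 0, and choose $\xi$ with

$$
\wp(\xi)=Q_0+\frac{\mathcal E}6,\qquad \wp'(\xi)=\frac{i\alpha h}2-w_0Q_0.
$$

Since $t'=r$, Eq. (9) integrates to

$$
\dot r+\frac{ih}r-\alpha t=w_0+\frac{\mathcal E\tau}3+2\zeta(\xi+\tau)-2\zeta(\xi). \tag{19}
$$

For $h\ne0$, the imaginary part gives $r$, and Eq. (12) then gives $\dot r=(2r/h)\operatorname{Im}\wp(\xi+\tau)$. For $h=0$, Eq. (12) gives $r=1/(2Q)$ directly. In both cases the real part of Eq. (19) gives $t$ when $\alpha\neq0$. Integrating the imaginary part once more, with the argument continued from zero, gives

$$
\theta=\Big(\frac h{r_0}-2\operatorname{Im}\zeta(\xi)\Big)\tau+2\arg\frac{\sigma(\xi+\tau)}{\sigma(\xi)}.
$$

No root of $f$ is needed. These expressions thus include the orbits that escape from an unstable circle and have no apse.

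### B. The condition for bounded motion

Let $r_m$ be a pericentre, so that $A>0$. As $\tau$ increases from 0, the equation $\wp'^2=g(\wp)$ shows that $\wp$ decreases from $+\infty$ to the largest real root $\tilde e$ of $g$, and never goes below it. Since $B$ is a real root of $g$, Eq. (7) shows that the motion is bounded exactly when $B<\tilde e$. This is the criterion of [7].

By Eq. (6), the criterion says that $2Y^2+6BY+\alpha A$ has a positive root. Equivalently,

$$
\alpha<0,\qquad\text{or}\qquad B<0\ \text{ and }\ 9B^2\ge2\alpha A.
$$

### C. The condition for periodic motion

If the motion is bounded and $\tilde e$ is a simple root, then $\wp$ and $r$ have a least positive period $T$. Put $\eta=\zeta(T/2)$. The standard relations $\zeta(z+T)=\zeta(z)+2\eta$ and $\sigma(z+T)=-\sigma(z)e^{2\eta(z+T/2)}$ [9, Ch. XX], inserted in Eqs. (18) and (15), give the radial period $T_t$ (for $\alpha\ne0$) and the angle $\Delta\theta$ swept during it:

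$$
T_t=-\frac{\mathcal ET+12\eta}{3\alpha},\qquad \Delta\theta\equiv v_mT-\operatorname{Im}\big[2T\zeta(\xi)-4\eta\xi\big]\pmod{2\pi}.
$$

As in [7], the orbit closes exactly when $\Delta\theta/2\pi$ is rational.

## VI. Conclusions

The solution of Izzo and Biscani follows from the differential equation of $\wp$ and the definitions of $\zeta$ and $\sigma$. Three functions of the state solve that equation: $B+A/(r-r_m)$, $Q+\mathcal E/6$ and $\alpha r/2+\mathcal E/6$. They give the radius, the angle and the time, respectively. The second also solves the initial value problem from any point of the orbit.
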